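\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\renewcommand{\Re}{\operatorname{Re}}
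\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Positive free analytic functions]
{Positive free noncommutative analytic functions: sums of squares, global certificates, nonconvex domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish three exact positivity certificates for free noncommutative analytic functions with operator coefficients. (i) An entire function which is positive semidefinite on all tuples of Hermitian matrices is a convergent sum of Hermitian squares of entire functions. This free version of Hilbert's 17th problem was previously known for polynomials and rational functions; it requires neither denominators nor a growth condition. (ii) An entire function which is positive semidefinite on a free spectrahedron is dominated by the defining pencil through completely positive noncommutative kernels defined on the whole free space. (iii) On a bounded free semialgebraic set satisfying Robinson's constraint qualification, convex or not, every positive semidefinite analytic function is a weighted sum of squares of functions analytic in a complex neighborhood of the set. Strict positivity is nowhere assumed, and (iii) is new already for polynomials.
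\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S:Intro}

Positivity becomes far more rigid when scalar variables are replaced by matrices of all sizes. A nonnegative polynomial in commuting variables need not be a sum of squares, which is why Hilbert's 17th problem allows denominators. Analytic functions do not improve matters, since the Motzkin form is not even a sum of squares of formal power series (see \cite{ABF} for the analytic version of Hilbert's problem). By contrast, Helton \cite{Hel} and McCullough \cite{McC} showed that a free noncommutative (\textbf{nc}) polynomial which is positive semidefinite on all tuples of Hermitian matrices is a sum of Hermitian squares of polynomials. The theorem has since been extended to nc rational functions \cite{KPV, Vol, JKV} and to arbitrary operator coefficients \cite{JKM1, JKV}. Our purpose is to extend it to analytic functions, the basic objects of free function theory \cite{Tay, KVV}. The same method yields exact certificates on nonconvex sets.

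Let $x=(x_1,\dots,x_d)$ be freely noncommuting Hermitian letters. We consider series $f=\sum_w f_w w$, indexed by the words in these letters, with coefficients in the space $\cL(\cE,\cX)$ of operators between two Hilbert spaces. For a $d$-tuple of operators $T$ we put $f(T)=\sum_w f_w\otimes T^w$. We also put $f^*=\sum_w f_w^* w^*$, where $w^*$ is the reversed word, so that $f^*(T)=f(T^*)^*$. We call $f$ \textbf{entire} if
$$
\sum_w \|f_w\|\, R^{|w|}<\infty \quad\text{for all } R>0 .
$$
These are the uniformly entire nc functions, whose ring is studied in \cite{AMS}.

Let $q=q^*$ be an $\ell\times\ell$ matrix polynomial. Its \textbf{positivity set} $K_q$ consists of all tuples $X$ of Hermitian operators with $q(X)\succeq 0$. A \textbf{certificate} for an $\cL(\cE)$-valued function $p=p^*$ is an identity
\begin{equation} \label{cert}
p=F^*F+G^*(q\otimes I_\cX)\,G ,
\end{equation}
where $F$ has coefficients in $\cL(\cE,\cX)$ and $G$ has coefficients in $\cL(\cE,\bbC^\ell\otimes\cX)$. An orthonormal basis of $\cX$ turns the right side into a convergent sum $\sum_k f_k^*f_k+\sum_k g_k^*qg_k$. In the language of kernels, the Kolmogorov decompositions
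$$
\Gamma_1(Z,W)(P)=G^*(Z)(P\otimes I_\cX)G^*(W)^*,\quad
\Gamma_2(Z,W)(P)=F^*(Z)(P\otimes I_\cX)F^*(W)^*
$$
define completely positive (\textbf{cp}) nc kernels, and \eqref{cert} says that
\begin{equation} \label{cert-ker}
p(Z)=\Gamma_1(Z,Z^*)(q(Z))+\Gamma_2(Z,Z^*)(I).
\end{equation}

Our starting point is the kernel domination theorem of Ball, Marx and Vinnikov \cite{BMV}. For hereditary kernels subject to a decomposability hypothesis, it produces a representation by two cp nc kernels without assuming convexity or strict positivity of the dominated kernel. That representation lives only on the open set where the dominating kernel is strictly positive. The closing remark of \cite{BMV} (Problem C$'$ there) asks for certificates which remain valid outside this set, as those of a classical Positivstellensatz do. We pursue this question for general, not necessarily hereditary, functions, in the form of three problems.

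\smallskip
\noindent
\textbf{Problem A.} (Hilbert's 17th problem for entire nc functions.) {\sl Given an entire function $p$ which is positive semidefinite on all tuples of Hermitian matrices, find an entire function $F$ with $p=F^*F$.}

\smallskip
\noindent
\textbf{Problem B.} (Global domination by a linear pencil.) {\sl Given a monic Hermitian pencil $q=I+\sum_\alpha q_\alpha x_\alpha$ and an entire function $p$ which is positive semidefinite at the matrix points of $K_q$, find a certificate \eqref{cert} with $F$ and $G$ entire.}

\smallskip
We shall show that both problems always have a solution (Theorem \ref{T:entire}). The kernels in \eqref{cert-ker} are then defined, and the identity holds, at every tuple of matrices. For polynomial $p$, Problem B is solved by the convex Positivstellensatz of Helton, Klep and McCullough \cite{HKM} (see \cite{JKM2} for operator coefficients), and rational versions appear in \cite{Pas, Vol, JKV}. The closest earlier result for analytic functions is in \cite{AHKM}. It gives a hereditary certificate, with formal power series as weights, for functions of the special form $I+f+f^*$.

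One cannot simply apply the polynomial theorem to perturbed truncations of $p$ and take a limit. The size of $p$ does not control the size of its certificates, as $\cos^2\lambda x+\sin^2\lambda x=1$ shows for large $\lambda$. The task is to \emph{select} certificates which stay bounded at complex points.

\smallskip
\noindent
\textbf{Problem C.} (Domination on a nonconvex set.) {\sl Given a matrix polynomial $q$ with $K_q$ bounded, and a function $p$ which is analytic near $K_q$ and positive semidefinite on $K_q$, find a certificate \eqref{cert} with $F$ and $G$ analytic in a complex neighborhood of $K_q$.}

\smallskip
For general bounded sets, the Positivstellensatz of Helton and McCullough \cite{HM} requires $p$ to be strictly positive. Without that assumption, certificates have been available for convex sets and for special families, such as tuples of unitaries and spherical isometries \cite{HMP}, linear matrix inequalities combined with a left ideal \cite{HKN}, and certain quadratic constraints \cite{Vol}. We solve Problem C whenever the constraint $q$ is nondegenerate to first order (Theorem \ref{T:regular}). This covers all bounded sets defined by homogeneous inequalities $h_k(X)\preceq I$, for instance the tuples of almost commuting Hermitian contractions. Example \ref{E:sharp} shows that the hypothesis cannot be omitted and that $F$ and $G$ cannot in general be taken entire.

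All three results come from one construction. Bounded certificates are dual to functionals which may be very large and are positive only up to a controlled error. For such a functional, the GNS construction gives a tuple $L$ which fails to be a point of $K_q$, but only by terms of the form $j^*aj$ for one operator $j$. Terms of this form are stable under multiplication by $L$ and $L^*$. We can therefore move $L$ into $K_q$ at a cost which does not depend on the size of the functional. For entire functions, infinitely many radii must be controlled at once, and an averaging argument shows that they decouple.

Section \ref{S:prelim} contains the preliminaries and this construction. Section \ref{S:entire} treats Problems A and B, and Section \ref{S:regular} treats Problem C. In each we first obtain approximate certificates, with uniform bounds, for the finite-dimensional compressions of $p$. Section \ref{S:limit} passes to exact certificates by compactness and ends with remarks on related work.

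\section{Preliminaries} \label{S:prelim}

\subsection{Noncommutative sets and analytic functions}
A \textbf{tuple} is a $d$-tuple of bounded operators on a separable Hilbert space, normed by $\|T\|=\max_\alpha\|T_\alpha\|$. Adjoints, real and imaginary parts, and products with a single operator are formed componentwise. An operator and its ampliations are denoted by the same letter.

Let $K=K_q$ be nonempty and bounded, say $\|X\|\le\Lambda$ on $K$ with $\Lambda\ge1$. Put $\|f\|_K=\sup_{X\in K}\|f(X)\|$. The scalar polynomials generate a $C^*$-algebra $\fA$ in this seminorm. Every unital $*$-representation of $\fA$ on a separable space sends $x$ to a point of $K$. Let $\cN_\eta(K)$ be the set of all tuples $T$, Hermitian or not, such that $\|T-Y\|\le\eta$ for some $Y\in K$ acting on the same space. A function is \textbf{analytic near $K$} if it is a uniform limit of polynomials on $\cN_\eta(K)$ for some $\eta>0$. Such functions are closed under sums, products and $f\mapsto f^*$, and they include the entire functions.

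For tuples $S,T,a$ on one space, we use the difference-differential operator
$$
\Delta f(S,T)[a]=\sum_w\ \sum_{w=w'x_\alpha w''} f_w\otimes S^{w'}a_\alpha T^{w''}.
$$
It is the upper right corner of $f\left(\sbm{S&a\\0&T}\right)$. We write $Df(Y)[H]=\Delta f(Y,Y)[H]$. If $\mathbf s$ is the tuple of left creation operators on the full Fock space, then applying $f(\eta\mathbf s)$ to the vacuum vector gives the Cauchy estimate
\begin{equation} \label{Cauchy}
\|f_w\|\le \eta^{-|w|}\,\|f(\eta\mathbf s)\| .
\end{equation}

\begin{lemma} \label{L:compress}
Let $q$ be a monic Hermitian pencil, $X\in K_q$, and $\sum_w\|p_w\|\,\|X\|^{|w|}<\infty$. If $p\succeq0$ at the matrix points of $K_q$ of norm at most $\|X\|$, then $p(X)\succeq0$.
\end{lemma}

\begin{proof}
Let $P_n$ be finite-rank projections increasing to $I$. Each $P_nXP_n$ is a direct sum of such matrix points, and $p(P_nXP_n)\to p(X)$ strongly.
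\end{proof}

\subsection{Regular constraints}

\begin{definition} \label{D:regular}
The polynomial $q$ is \textbf{regular} if for every $Y\in K_q$ there is a Hermitian tuple $H$ on the same space with $q(Y)+Dq(Y)[H]\succ0$, that is, positive and invertible.
\end{definition}

This is Robinson's constraint qualification \cite{Rob} for the inequality $q\succeq0$. Conditions of this type were brought into nc optimization in \cite{AKGVN}, in order to derive optimality conditions. A monic pencil is regular: take $H=-Y$.

\begin{lemma} \label{L:BW}
Suppose that $q$ is regular and that $K=K_q$ is nonempty and bounded.

\smallskip\noindent
{\rm \textbf{(1)}} There are $\gamma,\kappa>0$ such that every $Y\in K$ admits a Hermitian $H$ with $\|H\|\le\kappa$ and $q(Y)+Dq(Y)[H]\succeq\gamma I$.

\smallskip\noindent
{\rm \textbf{(2)}} There are $\eta_0,C_0>0$ such that $\|f(T)\|\le e^{C_0n\sqrt\eta}\|f\|_K$ whenever $f$ is a polynomial of degree at most $n$, $0<\eta\le\eta_0$ and $T\in\cN_\eta(K)$.

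\smallskip\noindent
{\rm \textbf{(3)}} A function which is analytic near $K$ and vanishes on $K$ vanishes on some $\cN_\eta(K)$. In particular, $\|\cdot\|_K$ is a norm on polynomials.
\end{lemma}

\begin{proof}
\textbf{(1)} Otherwise choose $Y^{(n)}\in K$ for which $(\gamma,\kappa)=(1/n,n)$ fails. Take $H$ for the point $\bigoplus_nY^{(n)}\in K$. Compressing $H$ to the $n$th summand gives a contradiction for large $n$.

\smallskip
\textbf{(2)} Let $Y$ and $H$ be as in (1). For Hermitian $Z$ with $\|Z\|\le t\le1$,
$$
q(Y+tH+Z)=(1-t)q(Y)+t\big(q(Y)+Dq(Y)[H]\big)+O(t^2+\|Z\|).
$$
Hence there are $t_0,c_0>0$, independent of $Y$, such that $Y+tH+Z\in K$ whenever $t\le t_0$ and $\|Z\|\le c_0t$. Write $T=Y+Z_1+iZ_2$ with $Z_1,Z_2$ Hermitian of norm at most $\eta$. Put $z_0=(t_0/2)^{1/2}$ and $s=(2\eta/c_0)^{1/2}$, and choose $\eta_0$ so that $2s\le z_0$. Consider the curve
$$
Y(z)=Y+(z^2+s^2)H+Z_1+(z/s)Z_2 .
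$$
For real $z$ we have $\|Z_1+(z/s)Z_2\|\le c_0(z^2+s^2)$. Thus $Y(z)\in K$ for $z\in[-z_0,z_0]$, while $Y(is)=T$. By Bernstein's inequality, a polynomial of degree at most $N$ which is bounded by $1$ on $[-z_0,z_0]$ is bounded by $e^{Ns/z_0}$ at $is$. Apply this to the matrix coefficients of $f(Y(z))$, with $N=2n$.

\smallskip
\textbf{(3)} For small $\eta$, the tuples $Y(z)$ with $|z|\le2s$ lie in the set on which the function $f$ is a uniform limit of polynomials. Then $f(Y(z))$ is holomorphic on this disk and zero on its real diameter, so $f(T)=0$. A polynomial which vanishes near a tuple on an infinite-dimensional space vanishes at all tuples on that space, and is zero by \eqref{Cauchy}.
\end{proof}

\subsection{Encoding of bounded certificates via approximately positive functionals} \label{S:dual}
In this subsection $K$ is any nonempty bounded positivity set, not necessarily that of $q$. Fix $\nu\ge1$. Let $\cP$ be the space of rows of $\nu$ scalar polynomials, with constant rows $e_1,\dots,e_\nu$ as the standard basis. Given $\varepsilon_k>0$ and $R_k>1$ for $1\le k\le m$, set
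$$
\omega_n=\sum_{k=1}^m\varepsilon_kR_k^{2n}.
$$
Let $\cC\subset\fA^{\nu\times\nu}$ be the set of all elements $F^*F+G^*(q\otimes I)G$, where $F=\sum_nF_n$ and $G=\sum_nG_n$ are finite sums of matrix polynomials satisfying
\begin{equation} \label{weights}
\deg F_n,\ \deg G_n\le n,\qquad \sum_n\omega_n(F_n^*F_n+G_n^*G_n)\preceq I\ \text{ on } K .
\end{equation}
The number of rows is unrestricted, so stacking rows shows that $\cC$ is convex.

\begin{proposition} \label{P:dual}
Let $C>0$, and let $p=p^*\in\fA^{\nu\times\nu}$ lie outside the norm closure of $C\cdot\cC$. Then there are a bounded Hermitian functional $c$ on $\fA^{\nu\times\nu}$, a point $Y\in K$ acting on a space $\cH$, tuples $T^{(k)}$ on $\cH$, and linear maps $J_k\colon\cP\to\cH$ with the following properties.

\smallskip\noindent
{\rm \textbf{(1)}} $c(p)<-C$.

\smallskip\noindent
{\rm \textbf{(2)}} $\|T^{(k)}-Y\|\le2\Lambda(R_k-1)$, $\ J_k(x_\alpha f)=T^{(k)}_\alpha J_kf$, and $\sum_l\|J_ke_l\|^2\le2\varepsilon_k$.

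\smallskip\noindent
{\rm \textbf{(3)}} With $W(f)=\sum_k\|J_kf\|^2$, there is a constant $C_c$ such that
$$
-W(f)\le c(f^*f)\le C_c\,W(f)\quad(f\in\cP),\qquad c(g^*qg)\ge-W(g)\quad(g\in\cP^\ell).
$$
\end{proposition}

\begin{proof}
Since $0\in\cC$, the Hahn--Banach theorem gives a bounded Hermitian $c$ with $c(p)<-C$ and $c\ge-1$ on $\cC$. For arbitrary finite families $F_n,G_n$ of degree at most $n$, put
$$
u=F^*F+G^*(q\otimes I)G,\qquad y=\sum_n\omega_n(F_n^*F_n+G_n^*G_n).
$$
By homogeneity, $c(u)\ge-\|y\|$. The functions $\varphi\mapsto c(u)+\varphi(y)$ on the state space of $\fA^{\nu\times\nu}$ are affine and continuous. They form a convex cone, and each has a nonnegative maximum. By the minimax theorem \cite{Fan}, there is a single state $\varphi$ such that
\begin{equation} \label{minimax}
c(u)+\varphi(y)\ge0\quad\text{for all such } u, y.
\end{equation}
Write $c=c_+-c_-$ with $c_\pm$ positive, and add a small positive multiple of $c_+$ to $\varphi$. Then \eqref{minimax} persists, $\varphi(I)\le2$, and $c$ is dominated by a multiple of $\varphi$.

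Let $\cH$ be the Hilbert space obtained from $\cP$ with $\ip{[f],[g]}=\varphi(g^*f)$. Left multiplication is a $*$-representation of $\fA$ on $\cH$, and so gives a point $Y\in K$. Let $P_n$ be the projection onto the classes of degree at most $n$ which are orthogonal to all classes of lower degree. Each $Y_\alpha$ is Hermitian and raises the degree by at most one, so it is block tridiagonal. Thus $Y=Y^++Y^0+Y^-$, where the three parts respectively raise, preserve and lower the index $n$, and each has norm at most $\Lambda$. Define
$$
J_kf=\varepsilon_k^{1/2}\sum_nR_k^{\,n}P_n[f],\qquad T^{(k)}=R_kY^++Y^0+R_k^{-1}Y^- .
$$
Then (2) holds, and $W(f)=\sum_n\omega_n\|P_n[f]\|^2$.

Every $f\in\cP$ is a finite sum of rows $f_n$ with $\deg f_n\le n$ and $[f_n]=P_n[f]$. Indeed, choose such $f_n$ for $n<\deg f$ and put the remainder into the top term. Now \eqref{minimax} gives $c(f^*f)\ge-W(f)$. The same decomposition, applied to each row of $g$, gives $c(g^*qg)\ge-W(g)$. Finally, $c(f^*f)$ is at most a multiple of $\|[f]\|^2\le W(f)/\omega_0$.
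\end{proof}

\subsection{The GNS construction with a defect} \label{S:GNS}
Take the data of Proposition \ref{P:dual}, and choose any numbers $M_1,\dots,M_m\ge2$. Put
$$
\cR=\cH^m,\qquad T=\bigoplus_kT^{(k)},\qquad Jf=\bigoplus_kM_k^{1/2}J_kf .
$$
By (3), the form $\ip{f,g}_\cV=c(g^*f)+\ip{Jf,Jg}$ on $\cP$ is positive, and its seminorm is equivalent to $\|Jf\|$. Moreover $\|Jf\|^2\le2\|f\|_\cV^2$. Let $\cV$ be the associated Hilbert space. Multiplication by $x$ induces a bounded tuple $L$ on $\cV$, and $J$ induces an operator $j\colon\cV\to\cR$. Since $c(g^*x_\alpha f)=c((x_\alpha g)^*f)$, the functional $c$ contributes nothing to $L-L^*$. Hence
\begin{equation} \label{defect}
jL=Tj,\qquad \Im L=j^*(\Im T)j,\qquad 0\preceq A:=jj^*\preceq2I .
\end{equation}
From $L=L^*+2i\Im L$ we obtain
\begin{equation} \label{Ljstar}
Lj^*=j^*\big(T^*+2i(\Im T)A\big).
\end{equation}

Let $h\in\cV^\nu$ be the column with entries $e_1,\dots,e_\nu$, and let $\zeta=jh$. The component of $\zeta$ in the $k$th summand has squared norm at most $2M_k\varepsilon_k$. The definition of the inner product gives, for every $\nu\times\nu$ polynomial $f$,
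\begin{equation} \label{moments}
c(f)=\ip{f(L)h,h}-\ip{f(T)\zeta,\zeta}.
\end{equation}
Likewise $\ip{q(L)g,g}_\cV=c(g^*qg)+\ip{q(T)Jg,Jg}$ for $g\in\cP^\ell$, so (3) gives
\begin{equation} \label{qL}
\Re q(L)\succeq j^*\big(\Re q(T)-\mu^{-1}I\big)j,\qquad \mu=\min_kM_k .
\end{equation}

We have no useful bound on $\|L\|$ or $\|h\|$. The next lemma is our key tool because its error term involves only operators and vectors on $\cR$.

\begin{lemma} \label{L:key}
Let $b$ be a Hermitian tuple on $\cR$, and put
\begin{equation} \label{aS}
X=\Re L+j^*bj,\qquad a=b-i\Im T,\qquad S=T^*+(b+i\Im T)A .
\end{equation}
Then $Xj^*=j^*S$, and every matrix polynomial $f$ satisfies
\begin{equation} \label{fX}
f(X)=f(L)+j^*\,\Delta f(S,T)[a]\,j .
\end{equation}
If $f$ is of size $\nu\times\nu$, then
\begin{equation} \label{key}
c(f)=\ip{f(X)h,h}-\big\langle\big(f(T)+\Delta f(S,T)[a]\big)\zeta,\zeta\big\rangle .
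\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defect} we have $X=L+j^*aj$, so $Xj^*=j^*S$ follows from \eqref{Ljstar}. For a word $w$,
$$
X^w-L^w=\sum_{w=w'x_\alpha w''}X^{w'}j^*a_\alpha jL^{w''}
=\sum_{w=w'x_\alpha w''}j^*S^{w'}a_\alpha T^{w''}j .
$$
This is \eqref{fX}. Substituting it into \eqref{moments} gives \eqref{key}.
\end{proof}

\section{Problems A and B: Global certificates for entire functions} \label{S:entire}

\begin{theorem} \label{T:entire}
Let $q=I+\sum_\alpha q_\alpha x_\alpha$ be a monic Hermitian matrix pencil, let $\cE$ be a Hilbert space, and let $p=p^*$ be an entire function with coefficients in $\cL(\cE)$. Then the following are equivalent.

\smallskip\noindent
{\rm \textbf{(1)}} $p(X)\succeq0$ for every tuple $X$ of Hermitian matrices with $q(X)\succeq0$.

\smallskip\noindent
{\rm \textbf{(2)}} There are a Hilbert space $\cX$ and entire functions $F,G$ such that
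$$
p=F^*F+G^*(q\otimes I_\cX)G
$$
as power series, and hence at every tuple of operators.

\smallskip\noindent
In particular, $p$ is positive semidefinite on all tuples of Hermitian matrices if and only if $p=F^*F$ with $F$ entire.
\end{theorem}

The last assertion is the case $q=1$, and (2) $\Rightarrow$ (1) is evident. Here we prove a uniform approximate form of (1) $\Rightarrow$ (2). The proof is completed in Section \ref{S:limit}. We begin with the lemma which decouples the different radii.

\begin{lemma} \label{L:slow}
Let $\pi$ be a polynomial in the symbols $A,T,T^*$ with coefficients in $\cL(\cE)$, and let $R,\delta>0$. Then there is $N>0$ with the following property. Suppose that $T=T'\oplus T''$ acts on $\cR'\oplus\cR''$ with $\|T\|\le R$, and that
$$
A(s)=\begin{bmatrix}A'(s)&\Xi(s)^*\\ \Xi(s)&*\end{bmatrix}\qquad(0\le s\le N)
$$
is a continuously differentiable family with $0\preceq A(s)\preceq2I$ and $\frac{d}{ds}A'=-\Xi^*\Xi$. Then for every $\zeta\in\cE\otimes\cR'$ with $\|\zeta\|\le1$,
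$$
\frac1N\int_0^N\big\|\pi(A(s),T)\zeta-\pi(A'(s),T')\zeta\big\|\,ds\le\delta .
$$
\end{lemma}

\begin{proof}
All estimates $O(1)$ and $o(N)$ below are uniform in the data, and a dot denotes $d/ds$. Let $v(s)$ be a vector function with $\|v(s)\|=O(1)$ and $\int_0^N\|\dot v\|=o(N)$. Integration by parts gives
$$
\int_0^N\|\Xi v\|^2=-\big[\ip{A'v,v}\big]_0^N+2\Re\int_0^N\ip{A'v,\dot v}=o(N).
$$
By the Cauchy--Schwarz inequality,
\begin{equation} \label{Xi}
\int_0^N\|\Xi v\|=o(N).
\end{equation}
The derivative of $A'v$ is $-\Xi^*\Xi v+A'\dot v$. Hence $A'v$ again satisfies the two conditions imposed on $v$, and so do $T'_\alpha v$ and $T'^{\,*}_\alpha v$. Starting from the constant function $\zeta$, we conclude by induction that \eqref{Xi} holds for $v=\sigma(A',T')\zeta$, for every fixed monomial $\sigma$.

Now $Av=A'v+\Xi v$ for $v\in\cE\otimes\cR'$. Telescoping gives, for a monomial $\sigma$,
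$$
\sigma(A,T)\zeta-\sigma(A',T')\zeta=\sum_{\sigma=\sigma_1A\sigma_2}\sigma_1(A,T)\,\Xi\,\sigma_2(A',T')\zeta .
$$
The norm of each term has integral $o(N)$. Summing over the monomials of $\pi$ proves the lemma.
\end{proof}

In the next statement $K$ is the \textbf{cube} $\{X=X^*\colon\|X\|\le1\}$, which is the positivity set of the monic pencil $\bigoplus_{\alpha,\pm}(1\pm x_\alpha)$. Thus $\Lambda=1$. We take $R_k=k+1$.

\begin{proposition} \label{P:entire}
Assume condition {\rm (1)} of Theorem \ref{T:entire}. Then there is a sequence $\varepsilon_1,\varepsilon_2,\dots>0$ with the following property. For every $m$ and every finite-dimensional subspace $\cE_0\subset\cE$, the compression $p_0$ of $p$ to $\cE_0$ lies in the closure of the set $\cC$ formed with $\varepsilon_1,\dots,\varepsilon_m$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for some sequence, some $m$ and some $\cE_0$. Apply Proposition \ref{P:dual} with $C=1$, so that $c(p_0)<-1$ and $\|T^{(k)}\|\le2R_k$. Then carry out the construction of Section \ref{S:GNS}. We shall reach a contradiction when the $\varepsilon_k$ are chosen as in Step 3.

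\smallskip
\textbf{Step 1: moving $L$ into $K_q$.} Put
$$
\Theta=\tfrac12\sum_\alpha\big(\|q_\alpha\|^2I+(\Re T_\alpha)^2\big).
$$
Then $\Re q(T)\succeq I-\Theta$. Since $q$ is linear, \eqref{qL} gives $q(\Re L)\succeq-j^*\Theta j$. Let
$$
E=(I+j^*\Theta j)^{-1/2},\qquad X=E(\Re L)E .
$$
Then $q(X)=E\big(q(\Re L)+j^*\Theta j\big)E\succeq0$. Hence $p_0(X)\succeq0$ by Lemma \ref{L:compress}.

We next write $X$ in the form \eqref{aS}. The function $\psi(t)=((1+t)^{-1/2}-1)/t$ is continuous on $[0,\infty)$, and
$$
E=I+j^*\beta j,\qquad\beta=\Theta^{1/2}\,\psi(\Theta^{1/2}A\Theta^{1/2})\,\Theta^{1/2}.
$$
By Lemma \ref{L:key} with $b=0$, we have $(\Re L)j^*=j^*S_0$, where $S_0=T^*+i(\Im T)A$. Expanding $E(\Re L)E$ therefore gives $X=\Re L+j^*bj$ with
\begin{equation} \label{b}
b=\beta S_0^*+S_0\beta+\beta S_0^*A\beta .
\end{equation}
This tuple is Hermitian, because $S_0^*A=j(\Re L)j^*$.

\smallskip
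\textbf{Step 2: the error as a function of $(A,T)$.} The formulas for $\Theta,\beta,S_0,b,a,S$ make sense for any positive operator $A$ and any tuple $T$ on a common space. Define
$$
\Psi(A,T)=\sum_wp_w\otimes\big(T^w+\Delta w(S,T)[a]\big).
$$
Let $\cD_k$ be the class of pairs with $0\preceq A\preceq2I$ and $\|T\|\le2R_k$. On $\cD_k$, the tuple $\sbm{S&a\\0&T}$ is bounded by a constant depending only on $k$ and $q$. Since $p$ is entire, the series converges uniformly on $\cD_k$, say with $\|\Psi\|\le B_k$. The Weierstrass theorem, applied to the square root and to $\psi$, then provides a polynomial $\pi_k$ in $A,T,T^*$ such that
$$
\|\Psi-\pi_k\|\le2^{-k}/8\quad\text{on }\cD_k .
$$
Apply \eqref{key} to the partial sums of $p_0$ and take the limit. Since $p_0(X)\succeq0$,
\begin{equation} \label{cp0}
c(p_0)\ge-\big|\ip{\Psi(A,T)\zeta,\zeta}\big| .
\end{equation}
This holds for \emph{every} choice of $M_1,\dots,M_m\ge2$.

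\smallskip
\textbf{Step 3: the choice of $\varepsilon_k$.} Let $N_k$ be the number given by Lemma \ref{L:slow} for $\pi=\pi_k$, $R=2R_k$ and $\delta=2^{-k}/2$. Put
$$
\delta_k=\frac{2^{-k}}{8(1+B_k)},\qquad \varepsilon_k=\tfrac14\,\delta_k^2\,e^{-N_k}.
$$
These numbers depend only on $p$ and $q$. We take $M_k=2e^{s_k}$ with $0\le s_k\le N_k$. The $k$th component of $\zeta$ then has norm at most $\delta_k$, and so $\|\zeta\|\le1$.

Let $A_{[k]},T_{[k]},\zeta_{[k]}$ be the compressions of $A,T,\zeta$ to the first $k$ summands of $\cR$. Put $\Phi_0=0$ and
$$
\Phi_k=\ip{\Psi(A_{[k]},T_{[k]})\zeta_{[k]},\zeta_{[k]}} .
$$
Then $|\Phi_1|\le B_1\delta_1^2\le\frac12$. For $k\ge2$, replace $\zeta_{[k]}$ by $\zeta_{[k-1]}$ in $\Phi_k$, at a cost of at most $2B_k\delta_k\le2^{-k}/4$. Then replace $\Psi$ by $\pi_k$ in both $\Phi_k$ and $\Phi_{k-1}$. We obtain
\begin{equation} \label{increment}
|\Phi_k-\Phi_{k-1}|\le\frac{2^{-k}}2+\big\|\pi_k(A_{[k]},T_{[k]})\zeta_{[k-1]}-\pi_k(A_{[k-1]},T_{[k-1]})\zeta_{[k-1]}\big\| .
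\end{equation}

\smallskip
\textbf{Step 4: averaging.} We compute how $A$ depends on $s_k$. Let $\cV_0$ be the Hilbert space obtained from $\cP$ with the seminorm $W^{1/2}$, and let $\iota=\bigoplus_kJ_k\colon\cV_0\to\cR$ be the resulting isometry. By Proposition \ref{P:dual}(3), $c(g^*f)=\ip{Bf,g}_{\cV_0}$ for a bounded operator $B\succeq-I$. None of these objects depends on the $s_k$. Put $M=\bigoplus_kM_kI_\cH$ and $U=B+\iota^*M\iota\succeq I$. Then $\cV$ is $\cV_0$ with the inner product $\ip{U\,\cdot\,,\cdot\,}$, and $j=M^{1/2}\iota$. Hence
$$
A=M^{1/2}\iota\,U^{-1}\iota^*M^{1/2}.
$$
If $\Pi_k$ is the projection onto the $k$th summand, then $\partial U/\partial s_k=\iota^*M^{1/2}\Pi_kM^{1/2}\iota$. The factor $M^{1/2}$ does not depend on $s_k$ on the first $k-1$ summands. It follows that
$$
\frac{\partial A_{[k-1]}}{\partial s_k}=-(A\,\Pi_kA)_{[k-1]}=-\Xi^*\Xi,
$$
where $\Xi$ is the lower left block of $A_{[k]}$ relative to $\cH^{k-1}\oplus\cH$.

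The vector $\zeta_{[k-1]}$ does not depend on $s_k$ either. So Lemma \ref{L:slow} applies, with the other parameters held fixed. By \eqref{increment}, the mean of $|\Phi_k-\Phi_{k-1}|$ over $s_k\in[0,N_k]$ is at most $2^{-k}$. Consequently the mean of $|\Phi_m|$ over the box $\prod_{k\le m}[0,N_k]$ is at most $1$. Now \eqref{cp0} gives $c(p_0)\ge-1$, a contradiction.
\end{proof}

\section{Problem C: Certificates on nonconvex sets} \label{S:regular}

\begin{theorem} \label{T:regular}
Let $q$ be a regular Hermitian matrix polynomial such that $K=K_q$ is nonempty and bounded. Let $p=p^*$ be analytic near $K$, with coefficients in $\cL(\cE)$. Then the following are equivalent.

\smallskip\noindent
{\rm \textbf{(1)}} $p(X)\succeq0$ for every $X\in K$.

\smallskip\noindent
{\rm \textbf{(2)}} There are functions $F,G$ analytic near $K$ such that
$$
p=F^*F+G^*(q\otimes I_\cX)G\quad\text{on }\cN_\eta(K)\text{ for some }\eta>0 .
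$$
Moreover, one can take $F=\sum_nF_n$ and $G=\sum_nG_n$, where $F_n,G_n$ are polynomials of degree at most $n$ whose norms on $K$ decay geometrically.
\end{theorem}

Again (2) $\Rightarrow$ (1) is evident. The converse will follow in Section \ref{S:limit} from the next proposition.

\begin{proposition} \label{P:regular}
Assume condition {\rm (1)} of Theorem \ref{T:regular}. Then there are $R>1$ and $C>0$ such that every finite-dimensional compression $p_0$ of $p$ lies in the closure of $C\cdot\cC$, where $\cC$ is formed with $m=1$, $\varepsilon_1=1$ and $R_1=R$.
\end{proposition}

\begin{proof}
Let $p$ be a uniform limit of polynomials on $\cN_{\eta_1}(K)$, and bounded there by $B>0$. For a small $\eta\in(0,\frac12]$, to be fixed below, put $R=1+\eta/(2\Lambda)$ and $C=4B/\eta$. Suppose that the conclusion fails. Take the data of Proposition \ref{P:dual}, and carry out the construction of Section \ref{S:GNS} with $M_1=1/\eta$. Then
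$$
c(p_0)<-C,\qquad\|T-Y\|\le\eta,\qquad\|\zeta\|^2\le2/\eta .
$$
Below, $O(\cdot)$ denotes an operator on an ampliation of $\cR$. Its implied constant, like $C_1$ and $C_2$, depends only on $q$. Put $\rho=j^*j$ and $Q=\Re q(L)$. Since $q(Y)\succeq0$, inequality \eqref{qL} gives
\begin{equation} \label{Qlower}
Q\succeq-C_1\eta\,\rho .
\end{equation}

Choose $H$ for $Y$ as in Lemma \ref{L:BW}(1). Apply Lemma \ref{L:key} with $b=tH$, where $\eta\le t\le1$. Then $a=tH+O(\eta)$ and $S=Y+O(t)$. Taking real parts in \eqref{fX}, we get
\begin{equation} \label{qX}
q(X)=Q+j^*\big(t\,Dq(Y)[H]+O(\eta+t^2)\big)j .
\end{equation}
By \eqref{defect} and \eqref{Ljstar},
$$
\rho\,q(L)=j^*q(T)j,\qquad q(L)\rho=j^*q\big(T^*+2i(\Im T)A\big)j .
$$
Both have the form $j^*(q(Y)+O(\eta))j$. Hence so do $\rho Q$ and $Q\rho$, and $\rho Q\rho=j^*O(1)j$. With $Z=I-t\rho/2$, this yields
$$
ZQZ=Q-j^*\big(t\,q(Y)+O(t^2)\big)j .
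$$
The operator $Z$ is a positive contraction commuting with $\rho$, so $ZQZ\succeq-C_1\eta\rho$ by \eqref{Qlower}. Substituting into \eqref{qX}, we find
\begin{align*}
q(X)&=ZQZ+j^*\Big(t\big(q(Y)+Dq(Y)[H]\big)+O(\eta+t^2)\Big)j\\
&\succeq\big(\gamma t-C_2(\eta+t^2)\big)\rho .
\end{align*}

Take $t=\max\{1,2C_2/\gamma\}\,\eta$. Now fix $\eta$ so small that $t\le\min\{1,\gamma/(2C_2)\}$ and that both $T$ and $\sbm{S&a\\0&T}$ belong to $\cN_{\eta_1}(K)$. The latter is possible because this tuple is within $O(t)$ of $Y\oplus Y\in K$. The choice depends only on $q$ and $\eta_1$. With it we have $q(X)\succeq0$, so $X\in K$ and $p_0(X)\succeq0$.

Finally, apply \eqref{key} to polynomials which converge to $p_0$ uniformly on $\cN_{\eta_1}(K)$. In the limit, $c(p_0)\ge-2B\|\zeta\|^2\ge-C$, a contradiction.
\end{proof}

The theorem contains the local form of Problem A.

\begin{corollary} \label{C:germ}
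Let $p=p^*$ satisfy $\sum_w\|p_w\|r^{|w|}<\infty$ for some $r>0$, and suppose that $p(X)\succeq0$ for all tuples of Hermitian matrices with $\|X\|\le r$. Then $p=F^*F$, where $\sum_w\|F_w\|r_1^{|w|}<\infty$ for some $r_1>0$.
\end{corollary}

\begin{proof}
Let $q=\bigoplus_{\alpha,\pm}(1\pm2x_\alpha/r)$. By Lemma \ref{L:compress}, Theorem \ref{T:regular} applies and gives a certificate $p=F_0^*F_0+G^*(q\otimes I)G$. By \eqref{Cauchy}, $F_0$ and $G$ are given by absolutely convergent series near $0$. So is $q^{1/2}$, by the binomial series. Take for $F$ the column with entries $F_0$ and $(q^{1/2}\otimes I)G$.
\end{proof}

For star-shaped sets it suffices to test condition (1) on matrices. The argument is of a type familiar from \cite{Voi, LS}.

\begin{proposition} \label{P:matrices}
In the setting of Theorem \ref{T:regular}, suppose that $q(tX)\succ0$ whenever $X\in K$ and $0\le t<1$. If $p\succeq0$ at the matrix points of $K$, then $p\succeq0$ on $K$.
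\end{proposition}

\begin{proof}
Fix $X\in K$ acting on $\cH$, and fix $0<s<1$. There is $\delta>0$ with $q(tsX)\succeq\delta I$ for $0\le t\le1$. By \cite{Arv}, there are finite-rank positive contractions $u_n$ which tend strongly to $I$ and satisfy $\|u_nX_\alpha-X_\alpha u_n\|\to0$ for all $\alpha$. Put $X^{(n)}=su_nXu_n$.

In the algebra of bounded sequences in $\cL(\cH)$ modulo null sequences, $u=(u_n)$ commutes with $X$. So $u$ acts as a scalar in $[0,1]$ in each irreducible representation of $C^*(I,u,X)$. It follows that $q(su^2X)\succeq\delta I$, and hence $X^{(n)}\in K$ for large $n$. Each such $X^{(n)}$ is a direct sum of matrix points, so $p(X^{(n)})\succeq0$. Since $p$ is a uniform limit of polynomials on $K$, we have $p(X^{(n)})\to p(sX)$ strongly. Now let $s\to1$.
\end{proof}

\begin{example} \label{E:homog}
\textbf{Homogeneous constraints.} Let $q$ be a direct sum of blocks $I-\sum_kh_k$, where each $h_k$ is a Hermitian homogeneous matrix polynomial of degree $n_k\ge1$. Assume that in each block either there is only one term $h_k$, or all terms are positive semidefinite on $K_q$. Let $1/t$ be the largest degree which occurs. By Euler's identity, the direction $H=-tX$ at a point $X\in K_q$ gives, in each block,
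$$
q(X)+Dq(X)[H]=I-\sum_k(1-tn_k)h_k(X)\succeq tI .
$$
Thus $q$ is regular, and the hypothesis of Proposition \ref{P:matrices} also holds. We conclude that {\sl if $K_q$ is bounded, then a polynomial or analytic function is positive semidefinite at the matrix points of $K_q$ exactly when it has an analytic certificate.} This applies to $q=1-x_1^2-x_2^4$. It also applies to the nonconvex set of almost commuting Hermitian contractions, defined by the blocks $1-x_\alpha^2$ and $1\pm i\epsilon^{-1}(x_\alpha x_\beta-x_\beta x_\alpha)$.
\end{example}

\begin{example} \label{E:sharp}
\textbf{Sharpness of Theorem \ref{T:regular}.}

\smallskip\noindent
\textbf{(1)} {\sl Regularity cannot be omitted.} Take Stengle's example \cite{Ste}, with $q=(1-x^2)^3$ and $p=1-x^2$. In an analytic certificate $F$ vanishes at $1$. The right side of \eqref{cert} then has a double zero there, whereas $p$ has a simple zero.

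\smallskip\noindent
\textbf{(2)} {\sl The certificate need not be entire, and in particular need not be polynomial.} Let $p=1-x_1^2-x_2^2$, $u=1+x_1^2$ and $q=upu$. Then $K_q=K_p$. For $Y\in K_p$ and $H=-Y$, we have $p+tDp[H]\succeq tI$ at $Y$ when $0<t\le\frac12$, and
$$
q+tDq[H]=(u+tDu[H])\,(p+tDp[H])\,(u+tDu[H])+O(t^2).
$$
Taking $t$ small shows that $q$ is regular. Suppose that \eqref{cert} held with $F,G$ entire, and restrict to scalar points. Then $F$ and $F^*$ vanish on the unit circle, and hence on the complex conic $p=0$. At the point $(i,\sqrt2)$ of this conic we also have $u=0$. So the right side of \eqref{cert} vanishes there to second order, while $p$ does not.

\smallskip\noindent
\textbf{(3)} {\sl Operator points are needed in general.} Let $z=\begin{bmatrix}x_1+ix_2&x_3+ix_4\end{bmatrix}$, $y=z^*z$ and $q=(y-\frac12I)\oplus(I-y)$. The set $K_q$ is bounded and contains a pair of isometries with orthogonal ranges. It has no matrix points, since no map $\bbC^{2n}\to\bbC^n$ is bounded below. Moving $z$ in the direction $\frac14z(\frac34-y)$ changes $y$ to first order by $\frac12y(\frac34-y)$, which shows that $q$ is regular. Thus $p=-1$ is positive at all matrix points of $K_q$ but has no certificate.
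\end{example}

\section{Passage from approximate to exact certificates via compactness} \label{S:limit}

It remains to remove the approximation error, the bound on the number of radii, and the restriction on $\dim\cE$. The following lemma does all three at once. It takes the place of the Kurosh argument of \cite{BMV}.

\begin{lemma} \label{L:limit}
Let $K$ be the nonempty bounded positivity set of a regular polynomial, and let $p$ be an $\cL(\cE)$-valued function on $K$. Let $P_\lambda$ be a net of projections on $\cE$ tending strongly to $I$. Let $F^\lambda_n,G^\lambda_n$ be polynomials of degree at most $n$, with coefficients in $\cL(\cE,\cX_\lambda)$ and $\cL(\cE,\bbC^\ell\otimes\cX_\lambda)$ respectively. Assume that their norms on $K$ are at most $\sigma_n$, where $\sum_n\sigma_n<\infty$, and that $F^\lambda=\sum_nF_n^\lambda$ and $G^\lambda=\sum_nG_n^\lambda$ satisfy
$$
\big\|P_\lambda pP_\lambda-F^{\lambda*}F^\lambda-G^{\lambda*}(q\otimes I)G^\lambda\big\|_K\to0 .
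$$
Then there are polynomials $F_n,G_n$ of degree at most $n$, with
$$
\|F_n\|_K\le\limsup_\lambda\|F^\lambda_n\|_K,\qquad\|G_n\|_K\le\limsup_\lambda\|G^\lambda_n\|_K,
$$
such that $F=\sum_nF_n$ and $G=\sum_nG_n$ satisfy \eqref{cert} on $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:BW}(3), $\|\cdot\|_K$ is a norm on the finite-dimensional space of scalar polynomials of degree at most $n$. Applying this to matrix coefficients, we see that each coefficient $F^\lambda_{n,w}$ and $G^\lambda_{n,w}$ is bounded uniformly in $\lambda$. Fix an ultrafilter refining the order filter, and let $\cX$ be the ultraproduct of the Hilbert spaces $\cX_\lambda$. Define $F_{n,w}e=(F^\lambda_{n,w}e)_\lambda$ for $e\in\cE$, and define $G_{n,w}$ in the same way.

Then $F_{n,w}^*F_{n',w'}$ is the weak limit of $F_{n,w}^{\lambda*}F^\lambda_{n',w'}$ along the ultrafilter. Hence $F_n(X)^*F_{n'}(X)$ is the weak limit of $F^\lambda_n(X)^*F^\lambda_{n'}(X)$ for each $X\in K$. The same holds for $G_n^*G_{n'}$ and $G_n^*(q\otimes I)G_{n'}$. Taking $n=n'$ gives the norm bounds. The double series in $n,n'$ are dominated by a multiple of $\sum\sigma_n\sigma_{n'}$, so we may pass to the limit term by term. This gives \eqref{cert} on $K$.
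\end{proof}

\subsection{Entire functions}

\begin{proof}[Proof of Theorem \ref{T:entire}]
Assume (1), and let $K$ be the cube. Let $\lambda=(m,\cE_0)$ range over the pairs consisting of a positive integer and a finite-dimensional subspace of $\cE$. Proposition \ref{P:entire} gives an element of $\cC$ within $1/m$ of the compression of $p$ to $\cE_0$. Extend the coefficients of its $F_n$ and $G_n$ by zero on $\cE_0^\perp$. By \eqref{weights}, these polynomials have norm at most $\varepsilon_k^{-1/2}R_k^{-n}$ on $K$ for every $k\le m$. Lemma \ref{L:limit}, with $\sigma_n=\varepsilon_1^{-1/2}2^{-n}$, gives \eqref{cert} on $K$ with
$$
\|F_n\|_K,\ \|G_n\|_K\le\varepsilon_k^{-1/2}(k+1)^{-n}\quad\text{for all }k\text{ and }n .
$$

Since $0\in K$, Lemma \ref{L:BW}(2) and \eqref{Cauchy} provide a constant $C_3$ such that
$$
\sum_w\|f_w\|R^{|w|}\le(C_3R)^{n+1}\|f\|_K\qquad(R\ge1,\ \deg f\le n).
$$
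Choosing $k>C_3R$, we see that $F$ and $G$ are entire. The difference of the two sides of \eqref{cert} is an entire function which vanishes on $K$. By Lemma \ref{L:BW}(3) and \eqref{Cauchy}, all its coefficients are zero.
\end{proof}

\subsection{Nonconvex sets}

\begin{proof}[Proof of Theorem \ref{T:regular}]
Assume (1). In the same way, Proposition \ref{P:regular} and Lemma \ref{L:limit} give \eqref{cert} on $K$ with $\|F_n\|_K,\|G_n\|_K\le C^{1/2}R^{-n}$. By Lemma \ref{L:BW}(2), both series converge uniformly on $\cN_\eta(K)$ once $\eta\le\eta_0$ and $e^{C_0\sqrt\eta}<R$. By Lemma \ref{L:BW}(3), the identity persists on a complex neighborhood of $K$.
\end{proof}

\begin{remark} \label{R:kernels}
\textbf{Kernel domination revisited.} Let $\delta$ be a matrix of linear forms, and consider the hereditary kernels
\begin{align*}
\fQ(Z,W)(P)&=I\otimes P-\delta(Z)(I\otimes P)\delta(W)^*,\\
\fS(Z,W)(P)&=\sum_{v,w}s_{v,w}\otimes Z^vP(W^w)^*,
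\end{align*}
where $s_{v,w}^*=s_{w,v}$ and $\sum\|s_{v,w}\|R^{|v|+|w|}<\infty$ for all $R$. Suppose that $\fS(Z,Z)(I)\succeq0$ at every matrix point where $\fQ(Z,Z)(I)\succ0$. By scaling, the same is true wherever $\|\delta(Z)\|\le1$. Apply Theorem \ref{T:entire}, in the $2d$ Hermitian variables $X=(\Re Z,\Im Z)$, to the pencil
$$
\begin{bmatrix}I&\delta\\ \delta^*&I\end{bmatrix}
=\begin{bmatrix}I&\delta\\0&I\end{bmatrix}
\begin{bmatrix}I-\delta\delta^*&0\\0&I\end{bmatrix}
\begin{bmatrix}I&0\\ \delta^*&I\end{bmatrix}.
$$
We obtain globally defined cp nc kernels $\Gamma_1,\Gamma_2$ such that
$$
\fS(Z,Z)(I)=\Gamma_1(X,X)\big(\fQ(Z,Z)(I)\big)+\Gamma_2(X,X)(I)\quad\text{for all }Z .
$$
For a nonlinear polynomial kernel $\fQ$, Theorem \ref{T:regular} gives the same identity in a neighborhood of the closed positivity set, provided its hypotheses hold. These certificates therefore extend beyond the domain of those in \cite{BMV}. They differ from the ones requested in Problem C$'$ of that paper in that they depend on both $Z$ and $Z^*$; we do not assert that they can be chosen hereditary.
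\end{remark}

\begin{remark}
\textbf{One variable.} For $d=1$, Theorem \ref{T:entire} says that every entire $\cL(\cE)$-valued function which is positive semidefinite on the real line factors as $p(z)=F(\bar z)^*F(z)$ with $F$ entire. The operator version of Akhiezer's theorem, due to Rosenblum and Rovnyak \cite{RR} (see also \cite[Theorem 4.6]{DR}), assumes exponential type and a logarithmic integrability condition, and it yields an outer factor. We make no growth assumption, and our factor is not claimed to be outer.
\end{remark}

\begin{remark}
\textbf{Methods and scope.} Cone separation followed by a GNS construction is the standard route to results of this kind \cite{HM, HKM, BMV}. The exponential weights in Proposition \ref{P:dual} recall the method of Combes and Thomas \cite{CT}. The new ingredients are the construction of Section \ref{S:GNS}, the two corrections of $L$ based on it, and the decoupling in Lemma \ref{L:slow}. All our analytic functions are bounded uniformly over the matrix levels. We do not know whether Problem A has a solution for nc functions which are only assumed to be entire on each level separately.
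\end{remark}

\end{document}
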